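\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\Zh}{\mathrm{Zh}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\title[Convergence of Bergman measures]{Convergence of Bergman measures with base and fibers of arbitrary dimension}
\author{Claude}
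\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Bergman measures of a smooth projective family, with base and fibers of any dimension, extend continuously to a higher rank hybrid compactification. For semistable K\"ahler families the limits are explicit higher-dimensional Zhang measures, and we obtain the optimal rate of convergence, uniformly in all directions of approach. For locally stable families, such as families of stable varieties, the measures extend without any blowup of the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $n$ and fix $0\le p\le n$. For holomorphic $p$-forms $\phi,\psi$, put
\[
\langle\phi,\psi\rangle=2^{-p}(\sqrt{-1})^{p^2}\,\phi\wedge\overline\psi\wedge\omega^{n-p}.
\]
Integration over $Z$ makes this an inner product on $H^0(Z,\Omega^p_Z)$. If $\phi_1,\dots,\phi_g$ is an orthonormal basis, we call $\sum_j\langle\phi_j,\phi_j\rangle$ the \emph{Bergman measure}. The main case is $p=n$, where $\omega$ plays no role. For $n=p=1$ this is the canonical measure of Arakelov theory. In a family, we write $\mu_t$ for the Bergman measure of the fiber $X_t$.

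For curves, the degeneration of $\mu_t$ is well understood. De Jong \cite{dJ19} found the limit on the special fiber of a semistable family over a disk. Shivaprasad \cite{Shi20a} proved that $\mu_t$ converges to the Zhang measure \cite{Zha93} on the hybrid space of Berkovich \cite{Ber09}, and asked what happens in higher dimension. Independently, Amini and Nicolussi \cite{AN20} treated families of curves with any number of parameters. They showed that the limit depends on the relative speeds at which the nodes form, and built a hybrid space of higher rank that records these speeds. In higher dimension, Boucksom and Jonsson \cite{BJ17} found the limit of a single volume form over a disk, which covers Calabi--Yau families. Here we allow both the base and the fibers to have any dimension.

Let $E$ be a simple normal crossing (snc) divisor on a complex manifold $M$. The space $M^\hyb$ of Amini and Nicolussi is obtained from $M\setminus E$ by recording the limit of a point in $M$ together with the limits of the ratios $\log|z_a|/\log|z_b|$, where the $z_a$ are local equations of the components of $E$. For a smooth quasi-projective variety $S$, let
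\[
\widehat S=\varprojlim\overline S{}^{\,\hyb},
\]
where $\overline S$ runs over the projective snc compactifications of $S$. This is a functorial compactification of $S$; see Section \ref{secHybrid}.

\begin{mainthm}\label{thmA}
Let $X\to S$ be a smooth projective morphism of smooth quasi-projective complex varieties, with connected fibers of dimension $n$. Let $0\le p\le n$, and let $\omega$ be a K\"ahler form on some smooth projective compactification of $X$. Then $t\mapsto\mu_t$ extends to a weakly continuous family of measures on the fibers of $\widehat X\to\widehat S$.
\end{mainthm}

For a semistable family $\X\to B$ we can identify the limits and bound the error. Choose coordinates on $B$ in which the boundary divisor is $D=\{t_1\cdots t_r=0\}$, and put
\[
\ell(t)=(\log|t_1|^{-1},\dots,\log|t_r|^{-1}).
\]
Each stratum $Y$ of $\X_0$ has a dual cell $\sigma_Y\subset[0,1]^A$, where $A$ indexes the boundary components of $\X$. There is a map $\Log$ from the smooth fibers to $[0,1]^A$. The union of the sets $Y\times\sigma_Y$ generalizes the metrized curve complex of \cite{AB15}.

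In Section \ref{secZhang} we attach a \emph{Zhang measure} $\mu^\Zh_\ell$ on this union to each $\ell\in\R_{>0}^r$. One filters the logarithmic $p$-forms on $\X_0$ by the order of their poles. Each graded piece gets the $L^2$ product of residues, weighted by the volumes of the cells with side lengths $\ell_i$. One then sums the squared residues of an orthonormal basis. The same recipe gives a measure $\mu^\Zh_\xi$ for each $\xi\in B^\hyb$ over $0$.

\begin{mainthm}\label{thmB}
Let $\X\to B$ be semistable with respect to an snc divisor $D$, with $\X$ K\"ahler, and let $0\in D$. Let $\omega$ be a smooth closed semipositive $(1,1)$-form on $\X$ that is K\"ahler on the fibers over $B\setminus D$.
\begin{enumerate}
\item There is a constant $C$ such that, for all $t\in B\setminus D$ near $0$ and all Lipschitz functions $f$ on $\X\times[0,1]^A$,
\[
\left|\int_{X_t}f(x,\Log x)\,\mu_t-\int f\,\mu^\Zh_{\ell(t)}\right|\le\frac{C\|f\|_\Lip}{\log|t|^{-1}}.
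\]
\item If $t$ tends to a point $\xi\in B^\hyb$ over $0$, then $\mu_t\to\mu^\Zh_\xi$ weakly on $\X^\hyb$.
\end{enumerate}
\end{mainthm}

Here $|t|=\max_i|t_i|$, and $\|f\|_\Lip$ is the sup norm plus the Lipschitz constant. In (1) no relation between the sizes of the $t_i$ is assumed, and the rate is optimal. For $n=p=1$, part (2) is a version of the theorem of Amini and Nicolussi. The convergence theorem of Shivaprasad is the case $n=p=1$ of Corollary \ref{corBerkovich}. To our knowledge, the uniform bound in (1) has not appeared even for curves.

Amini and Nicolussi work over the moduli space of stable curves itself. In higher dimension, stable families are far from semistable, and semistable reduction requires blowing up the base. Our last result shows that these blowups are not needed for convergence on the stable family. Recall that a flat projective morphism to a smooth variety is \emph{locally stable} if its fibers are semi-log canonical and its relative canonical divisor is $\Q$-Cartier.

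\begin{mainthm}\label{thmC}
Let $D$ be an snc divisor on a smooth quasi-projective variety $B$. Let $\ZZ\to B$ be locally stable with connected fibers, and smooth over $B\setminus D$. For $p=n$, the measures $\mu_t$, viewed on $\ZZ$, extend to a weakly continuous family over $B^\hyb$.
\end{mainthm}

As in \cite{dJ19,Shi20a,AN20}, we prove Theorem \ref{thmB} by expressing $\mu_t$ through a Gram matrix. The local computations in logarithmic polar coordinates follow \cite{CLT10,BJ17}. There are two difficulties. First, an error term such as $|t_2|\log|t_1|^{-1}$ need not be small. Second, for $n\ge2$ the volumes of the cells are monomials of higher degree in $\ell$, and a quotient such as $\ell_2^2/(\ell_1\ell_3+\ell_2^2)$ does not extend to $B^\hyb$. We use the Hodge norm estimates of Cattani--Kaplan--Schmid \cite{CKS86} and Kashiwara \cite{Kas85} to force exactly the vanishing of residues that excludes such terms.

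Theorem \ref{thmA} then follows from the semistable reduction theorem of \cite{ALT18,ATW20}. For Theorem \ref{thmC}, Berndtsson's positivity theorem \cite{Brn09} gives a one-sided comparison between nearby fibers. Since Hodge norms vary slowly, this comparison must be an asymptotic equality.

\subsection{Examples}\label{subsecExamples}
Suppose that $p=n$ and that no positive-dimensional stratum of $\X_0$ carries a holomorphic top form. Then $\mu_\ell^\Zh$ is a sum of Lebesgue measures on the $n$-cells. Give the cell $\sigma=\prod_i\Delta^{k_i}$ the volume $v_\sigma=\prod_i\ell_i^{k_i}/k_i!$. Its mass is
\[
v_\sigma\frac{\partial\log\Psi}{\partial v_\sigma},\qquad
\Psi=\det\Big(\sum_\sigma v_\sigma\Res_\sigma\psi_i\,\overline{\Res_\sigma\psi_j}\Big),
\]
where $(\psi_i)$ is a basis of logarithmic $n$-forms on $\X_0$. For a graph, $\Psi$ is the Symanzik polynomial up to a constant, and we get Zhang's weight $\ell_e/(\ell_e+r_e)$, with $r_e$ the resistance between the ends of $e$ in the rest of the graph.

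The rate in Theorem \ref{thmB} is attained by the Tate curve $\C^*/t^{2\Z}$. There $\mu_t=\langle dz/z,dz/z\rangle/(4\pi\log|t|^{-1})$. A bump function at a smooth point of $\X_0$ has integral asymptotic to $c/\log|t|^{-1}$ with $c>0$, while the Zhang measure lives over the nodes. Products with abelian varieties give such examples in every dimension.

In Theorem \ref{thmC}, local stability cannot be weakened to flatness. Consider the double covers $y^2=t_1^4x^4-t_2^4$ of $\PP^1$. The image of $\mu_t$ in $\PP^1$ is a fixed measure dilated by $t_2/t_1$. The lines $t_2=ct_1$ with $c\neq0$ all tend to the same point of $B^\hyb$, but the limit depends on $c$.

\subsection*{Further questions}
Our proof of Theorem \ref{thmC} gives neither a rate nor a formula for the limit in terms of $\ZZ$ alone. It would be interesting to have both. We also do not treat the pluricanonical measures of \cite{Shi20b}.

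\subsection*{Structure of the paper}
Section \ref{secPrelim} collects the results that we quote. Section \ref{secHybrid} describes the hybrid spaces, and Section \ref{secZhang} defines the Zhang measure. Section \ref{secAsymptotics} contains the main estimate, Lemma \ref{lemKey}. Theorems \ref{thmB} and \ref{thmA} are proved in Section \ref{secConvergence}, and Theorem \ref{thmC} in Section \ref{secStable}.

\section{Preliminaries}\label{secPrelim}

\subsection{Semistable families}
A \emph{pair} $(B,D)$ is a complex manifold with an snc divisor that has finitely many components. We write $B^*=B\setminus D$. Local coordinates $t_1,\dots,t_m$ are always chosen so that $D=\{t_1\cdots t_r=0\}$, and we put
\[
\ell_i=\log|t_i|^{-1},\qquad\ell_+=\max_{i\le r}\ell_i.
\]
We shrink coordinate polydisks without comment. A \emph{Kummer cover} extracts $N$-th roots of $t_1,\dots,t_r$.

A proper holomorphic map $\pi:\X\to B$ with connected fibers is \emph{semistable} if $(\X,\pi^{-1}(D))$ is a pair and, in suitable coordinates $(z_a),w$ centered at any point of $\X$ and $t$ centered at its image,
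\begin{equation}\label{eqSemistable}
t_i=\prod_{a\in J_i}z_a\qquad(1\le i\le m).
\end{equation}
Here the $J_i$ are disjoint and nonempty, and $|J_i|=1$ for $i>r$. Units can be absorbed into the $z_a$, so any choice of the coordinates $t$ will do. In particular, $\pi$ remains semistable near a given fiber if the other coordinate hyperplanes are added to $D$.

\subsection{Semistable reduction}
We use the following theorem of Adiprasito, Liu and Temkin \cite[Section 4]{ALT18}. The control over the smooth locus comes from \cite{ATW20}.

\begin{thm}\label{thmALT}
Let $\overline X\to\overline S$ be a morphism of snc compactifications extending a smooth projective morphism $X\to S$ with connected fibers. There are a proper modification $\mathscr S\to\overline S$ by a smooth Deligne--Mumford stack and a projective modification $\X$ of the main component of $\overline X\times_{\overline S}\mathscr S$, both isomorphisms over $S$, such that $\X\to\mathscr S$ is semistable with respect to $\mathscr S\setminus S$.
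\end{thm}

To get this form, apply their theorem to the closed set $\overline X\setminus X$. The divisors it produces may have extra components. Horizontal ones can be dropped. So can those on the base that meet $S$, because smoothness over $S$ forces $|J_i|=1$ for them.

Locally $\mathscr S=[B'/G]$, where $B'$ is a ball and $G$ is a finite group acting freely on $B'^*$. We call $B'$ a \emph{chart} of $\mathscr S$.

\begin{lem}\label{lemCharts}
There is an snc compactification $\widetilde S$ of $S$, dominating $\overline S$, in which every point has a neighborhood with a Kummer cover $U'$ such that $U'^*\to S$ is induced by a holomorphic map from $U'$ to a chart of $\mathscr S$.
\end{lem}

\begin{proof}
By Chow's lemma and resolution of singularities, we can choose $\widetilde S$ dominating the coarse space of $\mathscr S$. A small polydisk in $\widetilde S$ maps to some $B'/G$. Let $U'$ be its Kummer cover with $N=|G|$. Then $\pi_1(U'^*)$ maps trivially to $G$, so $U'^*\to B'^*/G$ lifts to $B'^*$. The lift is bounded, hence extends to $U'$.
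\end{proof}

\subsection{Hodge norms}\label{subsecHodge}
Let $B$ be a polydisk, and consider a real polarized variation of Hodge structure on $B^*$ with unipotent monodromies $e^{N_i}$. Let $H$ be the space of complex multivalued flat sections. We trivialize the underlying bundle by the single-valued sections
\[
\tilde v=\exp\Big(-\sum_{i\le r}\frac{\log t_i}{2\pi\sqrt{-1}}N_i\Big)v,\qquad v\in H.
\]
The Hodge filtration becomes a flag $F(t)$ in $H$, which is holomorphic on all of $B$ by the nilpotent orbit theorem \cite{Sch73}. We write $\|\cdot\|$ for the Hodge norm. We need three facts.

\smallskip\noindent\textbf{(H1)} Near $0$, the functions $\log\|\tilde v\|$, $v\ne0$, are uniformly Lipschitz for the Poincar\'e metric of $B^*$. In particular $\ell_+^{-C}|v|\le\|\tilde v\|\le\ell_+^C|v|$.

\smallskip
For flat sections this is the distance decreasing property of period maps \cite[\S3]{Sch73}. That property shows that $e^{N_i}$ changes norms by a factor $1+O(1/\ell_i)$. Writing this unipotent operator as a triangular matrix in an orthonormal basis gives $\|N_i\|=O(1/\ell_i)$, and (H1) follows.

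Now suppose that $r=m$. For $\kappa\in\Z^m$, put $[\kappa]_j=\kappa_1+\dots+\kappa_j$ and $|\kappa|=[\kappa]_m$. Write $k\preceq\kappa$ if $[k]_j\le[\kappa]_j$ for all $j$. With $\ell_{m+1}=1$, we have
\begin{equation}\label{eqAbel}
\ell^\kappa:=\prod_i\ell_i^{\kappa_i}=\prod_{j=1}^m(\ell_j/\ell_{j+1})^{[\kappa]_j}.
\end{equation}
Let $\Sigma_\epsilon$ be the set of $t\in B^*$, in a fixed small neighborhood of $0$, with $\ell_j\ge\epsilon\ell_{j+1}$ for all $j<m$. Let $W^j$ be the weight filtration of $N_1+\dots+N_j$, centered at $0$.

\smallskip\noindent\textbf{(H2)} There are a basis $(v_\alpha)$ of $H$ and vectors $\kappa_\alpha\in\Z^m$ such that each $W^j_w$ is spanned by the $v_\alpha$ with $[\kappa_\alpha]_j\le w$. For any such basis, any polarization and any $\epsilon>0$,
\[
\Big\|\sum c_\alpha\tilde v_\alpha\Big\|^2\asymp\sum|c_\alpha|^2\ell^{\kappa_\alpha}\quad\text{on }\Sigma_\epsilon,
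\]
uniformly in $c$. See \cite[Theorem 3.4.2]{Kas85} and \cite[Theorem 5.21]{CKS86}. The $W^j_w$ are substructures of the limit mixed Hodge structure, so they can be split inside each piece of Deligne's bigrading. We may therefore assume that each $F^p(0)$ is spanned by part of the basis.

\smallskip\noindent\textbf{(H3)} Near $0$ we have $F(t)=e^{\Gamma(t)}F(0)$, where $\Gamma$ is holomorphic, $\Gamma(0)=0$, and $\Gamma(t)$ commutes with $N_i$ when $t_i=0$ \cite[\S2]{CK89}.

\section{The hybrid space}\label{secHybrid}

Let $(M,E)$ be a pair with components $E_a$, $a\in A$. Choose smooth metrics on the bundles $\mathcal O(E_a)$ for which the canonical sections have norms $e^{-\lambda_a}<1$. Let $M^\hyb$ be the closure of the image of
\[
M^*\to M\times[0,\infty]^{A\times A},\qquad x\mapsto\big(x,(\lambda_a(x)/\lambda_b(x))_{a,b}\big).
\]
This is the space of \cite{AN20}. It is metrizable and proper over $M$.

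Suppose that $x$ lies on $E_a$ exactly for $a\in J$. A point of $M^\hyb$ over $x$ is a system of \emph{layered lengths} on $J$: an ordered partition $J=I_1\sqcup\dots\sqcup I_q$, together with positive numbers indexed by $J$, given up to scaling on each layer. A sequence tending to $x$ converges to this point when the $\lambda_a$ in each layer are asymptotically proportional to these numbers and grow faster than those in later layers.

\begin{lem}\label{lemFunctorial}
A holomorphic map of pairs $\varphi:M'\to M$ with $\varphi(M'^*)\subset M^*$ induces a continuous map $M'^\hyb\to M^\hyb$. If $\varphi$ is a Kummer cover, a function on $M^*$ extends continuously to $M^\hyb$ as soon as its pullback extends continuously to $M'^\hyb$.
\end{lem}

\begin{proof}
Near $x'\in M'$, the function $\lambda_a\circ\varphi$ differs by a continuous function from $\sum_bn_{ab}\lambda'_b$. Here $n_{ab}\ge0$, and $b$ runs over the components through $x'$. If all $n_{ab}$ vanish, $\lambda_a\circ\varphi$ has a positive limit at $x'$. So along a sequence converging in $M'^\hyb$, all ratios of the $\lambda_a\circ\varphi$ have limits that depend only on the limit point. This gives the first claim. For a Kummer cover, the induced map is proper and surjective, and its fibers are the orbits of the Galois group. This gives the second claim.
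\end{proof}

It follows that $M^\hyb$ is independent of the metrics and local on $M$, and that $\widehat S$ is well defined and functorial.

Now let $\pi:\X\to B$ be semistable over a polydisk. Write the set of components of $\pi^{-1}(D)$ as $A=A_1\sqcup\dots\sqcup A_r$, where $A_i$ consists of those over $\{t_i=0\}$. Define a continuous map
\[
\Log:\X^\hyb\to[0,1]^A,\qquad\Log_a=\lambda_a\Big/\sum_{b\in A_i}\lambda_b\quad(a\in A_i).
\]
For $J\subset A$, put $E_J=\bigcap_{a\in J}E_a$. A \emph{stratum} $Y$ is a connected component of $\X_0\cap E_J$, where $J$ meets every $A_i$. Its \emph{type} $k(Y)\in\Z^r$ is given by $k_i=|J\cap A_i|-1$. It is a compact manifold of dimension $n-|k(Y)|$. Its \emph{cell} is
\[
\sigma_Y=\Big\{u\in[0,1]^A:\ u_a=0\text{ for }a\notin J,\ \sum_{a\in A_i}u_a=1\text{ for all }i\Big\}.
\]
We give $\sigma_Y$ the Lebesgue measure $du$ obtained by omitting one coordinate from each $J\cap A_i$.

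\begin{lem}\label{lemLift}
Let $\xi\in B^\hyb$ lie over $0$, and let $\rho:\X^\hyb_\xi\to\X_0\times[0,1]^A$ be given by the projection and $\Log$. A sum of absolutely continuous measures on the sets $Y\times\sigma_Y$ is the image under $\rho$ of at most one positive measure.
\end{lem}

\begin{proof}
Let $y\in Y$ lie on no smaller stratum, and let $u$ be interior to $\sigma_Y$. Suppose that $a\in J\cap A_i$ and $b\in J\cap A_j$. At a point of $\rho^{-1}(y,u)$, the ratio $\lambda_a/\lambda_b$ is $u_a/u_b$ times the value of $\ell_i/\ell_j$ at $\xi$. So $\rho$ is injective over a set of full measure.
\end{proof}

We use the same name for such a measure and for its lift.

\section{Logarithmic forms and the Zhang measure}\label{secZhang}

We keep the hypotheses of Theorem \ref{thmB}.

\subsection{Residues}
Let $\Omega^p_{\log}$ be the vector bundle of relative logarithmic $p$-forms on $\X$. In a chart \eqref{eqSemistable}, $\Omega^1_{\log}$ is generated by the $dw$ and the $dz_a/z_a$, with relations $\sum_{a\in J_i}dz_a/z_a=0$. We have $\Omega^n_{\log}=\omega_{\X/B}$.

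Let $V_0$ be the space of restrictions to $\X_0$ of sections of $\Omega^p_{\log}$ defined near $\X_0$. By \cite{Fuj99} it consists of all sections over $\X_0$, but we will not need this.

Let $Y\subset E_J$ be a stratum. Let $e_J$ be the wedge of the $dz_a/z_a$, $a\in J$, with one index omitted from each $J\cap A_i$. Along $Y$, a form $\psi\in V_0$ equals $e_J\wedge\Res_Y\psi$ plus terms with fewer of these factors. The \emph{residue} $\Res_Y\psi$ is a $(p-|k(Y)|)$-form on $Y$, well defined once the indices are ordered. It has logarithmic poles along the smaller strata, and its residues there are those of $\psi$, up to sign.

A \emph{logarithmic density} is a smooth complex-valued section $\eta$ of $|\Omega^n_{\log}|^2$. Along $Y$ we write $\eta=|e_J|^2\otimes\eta_Y$, with the normalization $|dz/z|^2=d\log|z|\,d\arg z$. If $\theta,\theta'$ are sections of $\Omega^p_{\log}$, then $\langle\theta,\theta'\rangle$ is a logarithmic density, and
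\begin{equation}\label{eqResidue}
\langle\theta,\theta'\rangle_Y=\langle\Res_Y\theta,\Res_Y\theta'\rangle,
\end{equation}
where the right side is formed on $(Y,\omega|_Y)$. Indeed, for $a\in J$ the form $dz_a=z_a\cdot dz_a/z_a$ vanishes along $Y$ as a logarithmic form, so $\omega$ contributes no factor of $e_J$ or of its conjugate.

\subsection{The Zhang measure}
Let $\xi=(I_1,\dots,I_q;\ell)$ be layered lengths on $\{1,\dots,r\}$. For $k\in\Z^r$, put
\[
\deg k=\Big(\sum_{i\in I_1}k_i,\dots,\sum_{i\in I_q}k_i\Big)\in\Z^q,
\]
and let $\deg Y=\deg k(Y)$. Order $\Z^q$ lexicographically, and set
\[
P_d=\{\psi\in V_0:\Res_Y\psi=0\text{ whenever }\deg Y>d\}.
\]
Define $P_{<d}$ in the same way with $\deg Y\ge d$. Smaller strata have larger degree. So if $\psi\in P_d$ and $\deg Y=d$, then $\Res_Y\psi$ is holomorphic. We get a Hermitian form on $P_d/P_{<d}$,
\[
Q_d(\psi,\psi')=\sum_{\deg Y=d}\ell^{k(Y)}\int_{Y\times\sigma_Y}\langle\Res_Y\psi,\Res_Y\psi'\rangle\,du.
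\]
It is positive definite. This is clear if $p=n$ or if $\omega$ is K\"ahler on $\X$, and in general it is part of Lemma \ref{lemTrace}. Choose orthonormal bases $(\psi_{d,j})_j$, and define
\begin{equation}\label{eqZhang}
\mu^\Zh_\xi=\sum_{d,j}\ \sum_{\deg Y=d}\ell^{k(Y)}\,\langle\Res_Y\psi_{d,j},\Res_Y\psi_{d,j}\rangle\otimes du|_{\sigma_Y}.
\end{equation}
This does not depend on the bases or on the scaling of the layers. When there is a single layer, we write $\mu^\Zh_\ell$.

For $n=p=1$ and a single layer, the terms with $d=0$ are the Bergman measures of the components of $\X_0$. The terms with $d=1$ are Zhang's measure on the edges, by the formula of Baker and Faber \cite{BF11}; compare \cite[Section 4]{Shi20a}.

\section{Asymptotics}\label{secAsymptotics}

We keep the hypotheses of Theorem \ref{thmB}, and add all coordinate hyperplanes to $D$, so that $r=m$. The new indices have $k_i(Y)=0$ for all $Y$, so they affect neither the cells nor the Zhang measures. Since $\mu_t$ varies continuously over the original $B^*$, it is enough to prove Theorem \ref{thmB} after this change.

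We apply Section \ref{subsecHodge} to $R^p\pi_*\R$, polarized by $\omega$ through the Lefschetz decomposition. The monodromy is unipotent, because $\pi$ restricts to a one-parameter semistable degeneration over a general disk transverse to $D$. Up to a constant factor, the Hodge norm of a holomorphic $p$-form is $\|\theta\|_t^2=\int_{X_t}\langle\theta,\theta\rangle$.

\subsection{An adapted frame}

\begin{lem}\label{lemFrame}
There are sections $\theta_1,\dots,\theta_g$ of $\Omega^p_{\log}$ near $\X_0$ and vectors $\kappa_\alpha\in\Z^m$ with the following properties. The $\theta_\alpha$ restrict to a basis of $H^0(X_t,\Omega^p_{X_t})$ for $t\in B^*$, they span $V_0$, and on every $\Sigma_\epsilon$
\begin{equation}\label{eqFrame}
\Big\|\sum c_\alpha\theta_\alpha\Big\|_t^2\asymp\sum|c_\alpha|^2\ell^{\kappa_\alpha}.
\end{equation}
The same estimate holds if $\omega$ is replaced by a K\"ahler form on $\X$.
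\end{lem}

\begin{proof}
Put $\theta_\alpha=e^{\Gamma(t)}v_\alpha$ for those $v_\alpha$ that lie in $F^p(0)$. This is a frame of $F^p$. To get \eqref{eqFrame} for either polarization, it suffices by (H2) to show that $e^{\pm\Gamma}$ is bounded on $\Sigma_\epsilon$ for the norm $\sum|c_\alpha|^2\ell^{\kappa_\alpha}$ on $H$. Let $b(t)$ be the coefficient of $v_\beta$ in $e^{\pm\Gamma(t)}v_\alpha$. We must bound $|b|^2\ell^{\kappa_\beta-\kappa_\alpha}$.

If $\kappa_\beta\preceq\kappa_\alpha$, this follows from \eqref{eqAbel}. Otherwise let $j$ be the least index with $[\kappa_\beta]_j>[\kappa_\alpha]_j$. Then $\ell^{\kappa_\beta-\kappa_\alpha}=O(\ell_j^C)$ by \eqref{eqAbel}. By (H3), $e^{\pm\Gamma}$ preserves $W^j$ on $\{t_1=\dots=t_j=0\}$, so $b$ vanishes there. Thus $b=O(\max_{i\le j}|t_i|)=O(e^{-c\ell_j})$ on $\Sigma_\epsilon$, and the bound follows.

Next we extend $\theta_\alpha$ across $\pi^{-1}(D)$. At a point lying on just one $E_a$, the map $\pi$ is a submersion. Apply the mean value inequality on the fibers, and (H1) for a K\"ahler form on $\X$. This shows that the coefficients of $\theta_\alpha$ are $O(\ell_+^C)$, so they extend holomorphically. The remaining points form a set of codimension two, and Hartogs' theorem applies.

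Finally, let $\theta$ be any section of $\Omega^p_{\log}$ near $\X_0$, and write $\theta=\sum c_\alpha(t)\theta_\alpha$ over $B^*$. Integration in the charts \eqref{eqSemistable} gives $\|\theta\|_t^2=O(\ell_+^n)$. By (H1), $c_\alpha=O(\ell_+^C)$, so the $c_\alpha$ extend holomorphically to $B$. Hence the $\theta_\alpha$ span $V_0$.
\end{proof}

We say that a logarithmic density has \emph{order at most $\kappa$} if, for each $1\le j\le m$, it vanishes on $E_J$ for every $J\subset A_1\cup\dots\cup A_j$ that meets each of $A_1,\dots,A_j$ and satisfies $|J|-j>[\kappa]_j$. For $j<m$, this is a condition away from $\X_0$.

\begin{lem}\label{lemVanishing}
For all $\alpha,\beta$, the density $\langle\theta_\alpha,\theta_\beta\rangle$ has order at most $\kappa_\alpha$. Moreover, $\Res_Y\theta_\alpha=0$ unless $k(Y)\preceq\kappa_\alpha$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality we may take $\beta=\alpha$. Let $J\subset A_1\cup\dots\cup A_j$ meet each of these sets, and suppose that $\langle\theta_\alpha,\theta_\alpha\rangle$ is nonzero somewhere on $E_J$. Then it is positive at a point $x\in E_J$ that lies on no other component. Consider
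\[
t=(\tau,\dots,\tau,t_{j+1}(x),\dots,t_m(x)),\qquad\tau\to0.
\]
Integrating over a small chart at $x$ gives $\|\theta_\alpha\|_t^2\ge c(\log|\tau|^{-1})^{|J|-j}$. This path lies in some $\Sigma_\epsilon$, so \eqref{eqFrame} gives $|J|-j\le[\kappa_\alpha]_j$. This proves the first claim.

The same argument applies with a K\"ahler form on $\X$ in place of $\omega$. If $k(Y)\not\preceq\kappa_\alpha$, then $Y$ lies in one of the sets $E_J$ on which this density vanishes. So $\Res_Y\theta_\alpha=0$ by \eqref{eqResidue}.
\end{proof}

\subsection{Fiber integrals}

\begin{lem}\label{lemKey}
Let $\eta$ be a logarithmic density of order at most $\kappa$. For $t\in\Sigma_1$ and Lipschitz $f$,
\begin{multline*}
\int_{X_t}f(x,\Log x)\,\eta\\
=(2\pi)^{|\kappa|}\sum_{|k(Y)|=|\kappa|}\ell^{k(Y)}\int_{Y\times\sigma_Y}f\,\eta_Y\,du+O\big(\|f\|_\Lip\,\ell^\kappa/\ell_m\big).
\end{multline*}
The integrals on the right converge absolutely, and vanish unless $k(Y)\preceq\kappa$.
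\end{lem}

\begin{proof}
Assume that $\|f\|_\Lip\le1$. By a partition of unity, we may assume that $\eta$ is supported in a small chart centered at a point of $\X_0$. Rescale the chart to the unit polydisk, and let $A$ and $A_i$ now denote only the components through its center. Put $x_a=\log|z_a|^{-1}$. On $X_t$ we have $\sum_{a\in A_i}x_a=\ell_i-c_i$, with constants $c_i\ge0$.

Write $\eta=h\,d\nu$. Here $h$ is smooth, and $d\nu$ is Lebesgue measure in $w$ times the product of the $dx_a\,d\arg z_a$, with one index omitted from each $A_i$. The measure $d\nu$ does not depend on which indices are omitted.

Let $\ev_a$ be the operator that sets $z_a=0$. By inclusion--exclusion,
\[
h=\sum_{J\subset A}h_J,\qquad h_J=\prod_{a\in J}\ev_a\prod_{a\notin J}(1-\ev_a)\,h.
\]
Since $h$ is smooth,
\begin{equation}\label{eqDecay}
|h_J|\le C\prod_{a\notin J}e^{-x_a}.
\end{equation}
Also, $h_J=0$ if $h$ vanishes on $E_{J'}$ for some $J'\subset J$.

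Fix $J$ with $h_J\ne0$. Let $j\ge0$ be maximal such that $J$ meets each of $A_1,\dots,A_j$, and put $k_i=|J\cap A_i|-1$ for $i\le j$. The hypothesis on $\eta$ gives $[k]_i\le[\kappa]_i$ for $i\le j$. Hence, on $\Sigma_1$,
\begin{equation}\label{eqCompare}
\ell_1^{k_1}\cdots\ell_j^{k_j}\le\ell_1^{\kappa_1}\cdots\ell_j^{\kappa_j}.
\end{equation}
There are three cases.

\emph{Case 1: $j<m$.} The product in \eqref{eqDecay} includes all of $A_{j+1}$, which contributes a factor $O(e^{-\ell_{j+1}})$. Integration over the variables of $A_i$ contributes $O(\ell_i^{k_i})$ for $i\le j$. The remaining variables range over a set of volume $O(\ell_{j+1}^n)$. By \eqref{eqCompare},
\[
\int|h_J|\,d\nu=O\big(\ell^\kappa\ell_{j+1}^Ce^{-\ell_{j+1}}\big)=O(\ell^\kappa/\ell_m).
\]

\emph{Case 2: $j=m$ and $|k|<|\kappa|$.} Here $\int|h_J|\,d\nu=O(\ell^k)$, and $\ell^k\le\ell^\kappa/\ell_m$ by \eqref{eqAbel}.

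\emph{Case 3: $j=m$ and $|k|=|\kappa|$.} For any $J$ of such a type, $h$ vanishes on $E_{J\cup\{a\}}$ for all $a\notin J$. So $h_J$ is just the restriction of $h$ to $Y=E_J$, and $\eta_Y$ is integrable by \eqref{eqDecay}. Let $y\in Y$ be obtained from $x$ by setting $z_a=0$ for $a\in J$. Put
\[
b_i=c_i+\sum_{a\in A_i\setminus J}x_a,\qquad b=1+\sum_ib_i.
\]
These are functions of $y$, and $\int_Yb\,|\eta_Y|<\infty$ by \eqref{eqDecay}. Substitute $x_a=(\ell_i-b_i)u_a$ for $a\in J\cap A_i$, where $u\in\sigma_Y$. We obtain
\[
\int fh_J\,d\nu=(2\pi)^{|k|}\ell^k\int_{Y\times\sigma_Y}\bar f\cdot\prod_i\mathbf 1_{b_i<\ell_i}\Big(1-\frac{b_i}{\ell_i}\Big)^{k_i}\eta_Y\,du,
\]
where $\bar f$ is the average of $f(x,\Log x)$ over the $|k|$ free arguments of the $z_a$, $a\in J$. The product over $i$ is $1+O(b/\ell_m)$. Where it is nonzero, $\Log x=u+O(b/\ell_m)$, and for $a\in J\cap A_i$,
\[
\int_{\sigma_Y}|z_a|\,du=\int_{\sigma_Y}e^{-(\ell_i-b_i)u_a}du\le\frac C{1+\ell_i-b_i}\le\frac{C(1+b_i)}{\ell_i}.
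\]
Thus $\int_{\sigma_Y}|\bar f-f(y,u)|\,du=O(b/\ell_m)$. Integrating against $|\eta_Y|$ gives the term of $Y$ in the statement, with error $O(\ell^k/\ell_m)=O(\ell^\kappa/\ell_m)$.
\end{proof}

\section{Convergence theorem}\label{secConvergence}

\subsection{Convergence on $\X^\hyb$}
We keep the notation of Section \ref{secAsymptotics}. Define a $g\times g$ matrix by
\[
M_f(t)_{\alpha\beta}=(2\pi)^{-|\kappa_\alpha|}\ell^{-\kappa_\alpha}\int_{X_t}f(x,\Log x)\,\langle\theta_\alpha,\theta_\beta\rangle.
\]
The normalization of the rows cancels in $M_1^{-1}M_f$, so
\begin{equation}\label{eqTrace}
\int_{X_t}f(x,\Log x)\,\mu_t=\tr(M_1^{-1}M_f).
\end{equation}
For $t\in\Sigma_1$, put $s_j=\ell_{j+1}/\ell_j\in(0,1]$ for $j<m$. By Lemmas \ref{lemVanishing} and \ref{lemKey},
\begin{equation}\label{eqApprox}
M_f(t)=R_f(s)+O(\|f\|_\Lip/\ell_m),
\end{equation}
where
\[
R_f(s)_{\alpha\beta}=\sum_{\substack{k(Y)\preceq\kappa_\alpha\\|k(Y)|=|\kappa_\alpha|}}\ \prod_{j<m}s_j^{[\kappa_\alpha-k(Y)]_j}\int_{Y\times\sigma_Y}f\,\langle\Res_Y\theta_\alpha,\Res_Y\theta_\beta\rangle\,du.
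\]
The entries of $R_f$ are polynomials in $s$. By \eqref{eqFrame}, $\det M_1\ge c>0$ on $\Sigma_1$. Let $\ell\to\infty$ along rays in \eqref{eqApprox}, and then use continuity. This gives
\begin{equation}\label{eqDet}
\det R_1(s)\ge c\qquad\text{for all }s\in[0,1]^{m-1}.
\end{equation}

A point $s$ of this cube determines layered lengths $\xi(s)$. The layers are obtained by cutting $\{1,\dots,m\}$ after each $j$ with $s_j=0$, and $\ell_{j+1}/\ell_j=s_j$ inside each layer.

\begin{lem}\label{lemTrace}
For every $s\in[0,1]^{m-1}$, the forms $Q_d$ attached to $\xi(s)$ are positive definite, and
\[
\tr\big(R_1(s)^{-1}R_f(s)\big)=\int f\,\mu^\Zh_{\xi(s)}.
\]
\end{lem}

\begin{proof}
Let $\ell$ denote the lengths of $\xi(s)$, and put $d_\alpha=\deg\kappa_\alpha$. The relation $k\preceq\kappa$ implies $\deg k\le\deg\kappa$. So $\theta_\alpha|_{\X_0}\in P_{d_\alpha}$ by Lemma \ref{lemVanishing}. The monomial in $R_f(s)_{\alpha\beta}$ equals $\ell^{k(Y)-\kappa_\alpha}$ if $\deg Y=d_\alpha$, and is zero otherwise. Thus
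\[
\ell^{\kappa_\alpha}R_f(s)_{\alpha\beta}=\sum_{\deg Y=d_\alpha}\ell^{k(Y)}\int_{Y\times\sigma_Y}f\,\langle\Res_Y\theta_\alpha,\Res_Y\theta_\beta\rangle\,du.
\]
This vanishes if $d_\beta<d_\alpha$, so all the $R_f(s)$ are block triangular.

Up to scaling of the rows, the diagonal block of degree $d$ in $R_1(s)$ is the Gram matrix of $Q_d$ on the $\theta_\alpha$ with $d_\alpha=d$. This Gram matrix is semipositive, and it is invertible by \eqref{eqDet}. So it is positive definite. Therefore a nontrivial combination of the $\theta_\alpha$ in which the largest degree is $d$ has a nonzero residue along some stratum of degree $d$. Since the $\theta_\alpha$ span $V_0$, those with $d_\alpha=d$ form a basis of $P_d/P_{<d}$, and $Q_d$ is positive definite.

The trace of $R_1^{-1}R_f$ is the sum of the corresponding traces for the diagonal blocks. Computing each of them in an orthonormal basis gives \eqref{eqZhang}.
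\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
There are finitely many orderings of the coordinates, so we may work in $\Sigma_1$, where $\ell_m=\log|t|^{-1}$. Both $M_1$ and $R_1$ have bounded entries and determinant at least $c$, so their inverses are bounded. Part (1) follows from \eqref{eqTrace}, \eqref{eqApprox} and Lemma \ref{lemTrace}.

If $t\to\xi$ within $\Sigma_1$, then $s$ tends to a point $s_0$ of the cube with $\xi=\xi(s_0)$. By \eqref{eqDet}, the trace in Lemma \ref{lemTrace} is continuous on the cube. So the images of the $\mu_t$ in $\X\times[0,1]^A$ converge to $\mu^\Zh_\xi$. The $\mu_t$ have mass $g$ and live in a compact subset of $\X^\hyb$. Each of their limit points is a measure on $\X^\hyb_\xi$ that lifts $\mu^\Zh_\xi$. Part (2) now follows from Lemma \ref{lemLift}.
\end{proof}

\subsection{Families without a semistable model}

\begin{proof}[Proof of Theorem \ref{thmA}]
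We must show that $\Phi(t)=\int f\mu_t$ extends continuously to $\widehat S$ for each continuous function $f$ on $\widehat X$. The mass of $\mu_t$ is constant. So by the Stone--Weierstrass theorem, we may assume that $f$ comes from some $\overline X{}^{\,\hyb}$. We may also assume that $\overline X$ dominates the compactification that carries $\omega$, and maps to some $\overline S$.

Apply Theorem \ref{thmALT}. Over a small chart $B'$ of $\mathscr S$, we get a projective semistable family $\X'\to B'$. With the pullback of $\omega$, it satisfies the hypotheses of Theorem \ref{thmB}. By Lemma \ref{lemFunctorial}, $f$ pulls back to a continuous function on $\X'^\hyb$. By Theorem \ref{thmB}(2), the pullback of $\Phi$ has a limit at every point of $B'^\hyb$, so it extends continuously. By Lemmas \ref{lemCharts} and \ref{lemFunctorial}, $\Phi$ extends continuously to $\widetilde S^\hyb$, and hence to $\widehat S$.

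The resulting measures are supported on the fibers of $\widehat X\to\widehat S$, because this map is continuous.
\end{proof}

\subsection{The Berkovich hybrid space}
We spell out how Theorem \ref{thmB} specializes to the setting of \cite{Shi20a}. Let $X\subset\PP^N\times\D^*$ be a smooth projective family with connected fibers, meromorphic at $0$, and let $\omega$ be the Fubini--Study form. By \cite{KKMS73}, a finite base change of $X$ has a projective semistable model $\X$ that maps to $\PP^N$. Each $u\in\sigma_Y$ defines a monomial valuation $v_u$, and so a point of the Berkovich space $X^{\mathrm{an}}$.

\begin{cor}\label{corBerkovich}
On the Berkovich hybrid space $X\sqcup X^{\mathrm{an}}$, the measures $\mu_t$ converge to the image of the Zhang measure of $\X$ under $(y,u)\mapsto v_u$.
\end{cor}

\begin{proof}
Base change induces a continuous map of hybrid spaces, so we may assume that $\X$ is a model of $X$. Let $\mathfrak a$ be an ideal cosupported on $\X_0$. The function $\log|\mathfrak a|/\log|t|$ extends continuously to $X^{\mathrm{an}}$ by $v\mapsto v(\mathfrak a)$, and such functions separate the points of $X^{\mathrm{an}}$ \cite{BJ17,Fav20}. By the Stone--Weierstrass theorem, it suffices to test against polynomials in them. By Theorem \ref{thmB} and the portmanteau theorem, it then suffices to show that, for almost every $(y,u)\in Y\times\sigma_Y$, we have $\log|\mathfrak a|(x)/\log|t|\to v_u(\mathfrak a)$ as $(x,\Log x)\to(y,u)$.

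Write each local generator of $\mathfrak a$ as a finite sum $\sum_\gamma z^\gamma\varphi_\gamma$, where the $z_a$ cut out $Y$ and $\varphi_\gamma|_Y\not\equiv0$. Suppose that no $\varphi_\gamma$ vanishes at $y$ and that the numbers $\gamma\cdot u$ are distinct. Then a single term dominates, and the claim holds. These conditions exclude only a null set.
\end{proof}

\section{Locally stable families}\label{secStable}

In this section we prove Theorem \ref{thmC}, so $p=n$. Fix algebraic coordinates centered at a point $0\in D$. We must show that $\mu_t$ has a limit at each $\xi\in B^\hyb$ over $0$. Local stability is preserved by base change. So by the monodromy theorem and Lemma \ref{lemFunctorial}, we may assume that the monodromy is unipotent.

Embed $\ZZ$ in $\PP^N\times B$, and write $\pi$ for the map to $B$. It is enough to treat $\Phi(t)=\int f\mu_t$ for a smooth function $f$ on $\PP^N$ with $0<f<1$. Apply the proof of Theorem \ref{thmA} with $S=B^*$, with $\overline S\supset B$, and with $\overline X$ dominating the closure of $\ZZ$ in $\PP^N\times\overline S$. We get a projective modification of pairs $\widetilde B\to B$, trivial over $B^*$, such that $\Phi$ extends continuously to $\widetilde B^\hyb$. We will show that this extension is constant over $\xi$.

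\subsection{A twisted direct image}
Let $h$ be the Fubini--Study metric on $\mathcal O(1)$. Fix $\nu$ so large that $fh^\nu$ and $(1-f)h^\nu$ have positive curvature. Each of them defines an $L^2$ norm on $\E=\pi_*(\omega_{\ZZ/B}(\nu))$ over $B^*$.

\begin{lem}\label{lemBounds}
For large $\nu$, the sheaf $\E$ is free near $0$. In a trivialization, both $L^2$ norms satisfy $c|\sigma|^2\le\|\sigma\|_t^2\le C\ell_+^n|\sigma|^2$.
\end{lem}

\begin{proof}
Let $(B',D')$ be either $(B,D)$ or a chart of $\mathscr S$ over $B$, and put $\ZZ'=\ZZ\times_BB'$. The pair $(\ZZ',\pi^*D')$ is semi-log canonical \cite[Theorem 4.54 and Corollary 4.55]{Kol23}. The space $\ZZ'$ is regular in codimension one, and the Cartier divisor $\pi^*D'$ contains its singular locus. So $\ZZ'$ is normal with canonical singularities.

In particular $\ZZ$ is Cohen--Macaulay. Hence $\omega_{\ZZ/B}$ is flat over $B$ and commutes with base change. For large $\nu$, it follows that $\E$ is locally free, with fiber $H^0(\ZZ_0,\omega_{\ZZ_0}(\nu))$ at $0$. A nonzero element of this fiber is nonzero on the smooth locus of $\ZZ_0$, where $\pi$ is a submersion. Integrating near a compact part of this locus gives the lower bound.

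For a chart $B'$, the semistable family $\X'$ is a resolution of $\ZZ'$. Since $\ZZ'$ is canonical, sections of $\E$ pull back to holomorphic sections of $\Omega^n_{\log}(\nu)$ on $\X'$. Their squared norms are $O(\ell_+^n)$, by integration in the coordinates \eqref{eqSemistable}. Since $\mathscr S\to\overline S$ is proper, finitely many charts suffice.
\end{proof}

\subsection{Slow variation}
Call a sequence $t\to0$ in $B^*$ \emph{tame} if
\[
\log|t|^{-1}/\log\ell_+(t)\to\infty.
\]

\begin{lem}\label{lemSlow}
If $t$ and $t'$ are tame sequences with $\ell_i(t)/\ell_i(t')\to1$ for all $i\le r$, then $\Phi(t)-\Phi(t')\to0$.
\end{lem}

\begin{proof}
Put $a_-=\min(\log|t|^{-1},\log|t'|^{-1})$. Let $a_i=\min(\ell_i(t),\ell_i(t'))$ for $i\le r$, and $a_i=a_-$ for $i>r$. For $b\ge0$, let $T_b$ be the torus $\{|z_i|=e^{b-a_i}\text{ for all }i\}$. Both $t$ and $t'$ lie in the closed polydisk with distinguished boundary $T_0$. We will compare them with a point $t''\in T_0$.

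Give $\E\oplus\E$ the sum of the two $L^2$ metrics. Let $K_z$ be the dual Hermitian form at $z\in B^*$, written in our trivialization, and let $\overline K_b$ be its average over $T_b$. For a smooth proper family with K\"ahler total space, the direct image of the relative canonical bundle twisted by a semipositive line bundle is Nakano semipositive \cite[Theorem 1.2]{Brn09}. So for each constant unit vector $\zeta$, the function $\log K_z(\zeta)$ is plurisubharmonic. It is bounded above by Lemma \ref{lemBounds}, so it extends across $D$.

It follows that $\log\overline K_b(\zeta)$ is convex in $b$. On $[0,a_-/2]$ its oscillation is $O(\log\ell_+)$, by Lemma \ref{lemBounds}. Therefore, uniformly in $\zeta$,
\[
\log\overline K_b(\zeta)-\log\overline K_0(\zeta)\le Cb\,\frac{\log\ell_+}{a_-}.
\]
By tameness, we can let $b\to\infty$ so slowly that the right side tends to $0$. Then the Poisson kernel of $T_b$ tends uniformly to $1$ on the closed polydisk of $T_0$. For all $z\in B^*$ in this polydisk, we get
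\[
K_z\le(1+o(1))\overline K_b\le(1+o(1))\overline K_0.
\]
The average of $\tr(\overline K_0^{-1}K_z)$ over $T_0$ is the rank of $\E\oplus\E$. Choose $t''\in T_0$ where the trace is at least this rank. All eigenvalues of $\overline K_0^{-1}K_{t''}$ are at most $1+o(1)$, so they all tend to $1$. Thus $K_t\le(1+o(1))K_{t''}$. Dually, for both $L^2$ norms and all constant sections $\sigma$,
\begin{equation}\label{eqOneSided}
\|\sigma\|_t^2\ge(1-o(1))\|\sigma\|_{t''}^2.
\end{equation}

Let $(\theta_\alpha)$ be a holomorphic frame of $F^n$ near $0$, as in Section \ref{subsecHodge}. Let $\theta=\sum c_\alpha\theta_\alpha$, where $c$ is a constant unit vector. Choose sections $e_j$ of $\mathcal O(\nu)$ with $\sum|e_j|^2_{h^\nu}=1$. By (H1) and Lemma \ref{lemBounds}, each $\theta e_j$ is a section of $\E$ of size $O(\ell_+^C)$, so it extends holomorphically to $B$. At $t$ and $t''$, it therefore differs from a constant section by $O(e^{-a_-})$. By tameness, this error is smaller than every power of $\ell_+$, while $\|\theta\|_{t''}\ge\ell_+^{-C}$. Summing \eqref{eqOneSided} over $j$ gives, uniformly in $c$,
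\begin{equation}\label{eqLower}
\int_{X_t}f\langle\theta,\theta\rangle\ge\int_{X_{t''}}f\langle\theta,\theta\rangle-o(\|\theta\|_{t''}^2).
\end{equation}
The same holds with $1-f$ in place of $f$.

The Poincar\'e distance from $t$ to $t''$ tends to $0$. At both points, $\theta$ differs from one section $\tilde v$ by $O(e^{-a_-})$. So (H1) gives $\|\theta\|_t^2=(1+o(1))\|\theta\|_{t''}^2$. Subtracting the inequality for $1-f$ from this shows that \eqref{eqLower} is an equality up to $o(\|\theta\|^2_{t''})$. This holds uniformly in $c$, so the trace formula \eqref{eqTrace} gives $\Phi(t)-\Phi(t'')\to0$. The same argument applies to $t'$, with the same $t''$.
\end{proof}

\subsection{Convergence of Bergman measures}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\xi$ have layers $I_1,\dots,I_q$ and lengths $\alpha_1,\dots,\alpha_r$. Fix real numbers $\beta_1,\dots,\beta_r$ that are linearly independent over $\Q$.

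Let $\tilde\xi\in\widetilde B^\hyb$ lie over $\xi$. It is the limit of a tame sequence $t$. To construct one, take coordinates on $\widetilde B$ centered at the image of $\tilde\xi$, and set the non-boundary coordinates equal to $0$. Let the logarithms of the boundary coordinates have the ratios prescribed by $\tilde\xi$ in each layer, and grow like $L^{q'},\dots,L^2,L$ on the $q'$ layers. As $L\to\infty$, we have $\log|t|^{-1}\ge cL$ and $\ell_+(t)=O(L^{q'})$.

Since $t\to\xi$, there are sequences $L_1\gg\dots\gg L_q\gg1$ with $\ell_i(t)/L_j\to\alpha_i$ for $i\in I_j$. Choose $\delta\to0$ so slowly that
\[
L_1\gg\delta L_1\gg L_2\gg\dots\gg L_q\gg\delta L_q\gg1.
\]
Put $\ell'_i=L_j(\alpha_i+\delta\beta_i)$ for $i\in I_j$, and
\[
t'=(e^{-\ell'_1},\dots,e^{-\ell'_r},0,\dots,0).
\]
This sequence is tame, so $\Phi(t')\to\Phi(\tilde\xi)$ by Lemma \ref{lemSlow}. We claim that $t'$ converges in $\widetilde B^\hyb$ to a point that does not depend on $\tilde\xi$.

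Let $\gamma\in\Z^r$ be nonzero, and let $I_j$ be the first layer on which it is nonzero. Then $\gamma\cdot\ell'$ is asymptotic to $L_j\sum_{I_j}\gamma_i\alpha_i$ if this sum is nonzero, and to $\delta L_j\sum_{I_j}\gamma_i\beta_i$ otherwise. So $\gamma\cdot\ell'\to\pm\infty$. The signs, and the limits of all ratios of such numbers, depend only on the layers, $\alpha$ and $\beta$.

A nonzero holomorphic germ on $(\C^r,0)$ is a finite sum of distinct monomials times units. Hence every nonzero meromorphic germ $\varphi$ satisfies $\varphi(t')\sim ce^{-\gamma\cdot\ell'}$, where $c\neq0$ and $\gamma\in\Z^r$ do not depend on $\tilde\xi$. Apply this first to the ratios of homogeneous coordinates on $\widetilde B$, restricted to $\{t_i=0\text{ for }i>r\}$. It follows that $t'$ converges in $\widetilde B$ to a point independent of $\tilde\xi$. Then apply it to algebraic local equations of the boundary components through this point. This proves the claim.

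Thus $\Phi(\tilde\xi)$ is the same for all $\tilde\xi$ over $\xi$. Since $\widetilde B^\hyb\to B^\hyb$ is proper, $\Phi$ has a limit at $\xi$.
\end{proof}

\end{document}
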